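\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,amsmath,amssymb,amsthm,hyperref}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathop{\mathrm{E}}\nolimits}
\newcommand\Var{\mathop{\mathrm{Var}}\nolimits}
\newcommand\Poi{\mathrm{Poi}}
\newcommand\KL[2]{D_{\mathrm{KL}}(#1\,\|\,#2)}
\newcommand\cost{\mathsf{S}}
\newcommand\one{\mathbf{1}}

\title{Instance-optimal estimation of $L_k$-norms at every confidence level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adar (2026) determined, for every discrete distribution $\mu$, how many samples are needed to estimate $\|\mu\|_2^2$ within a factor of $1\pm\eps$ with constant success probability. For failure probability $\eta$, the bound for his unbiased estimator grows by a factor of $1/\eta$.

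We determine the per-instance sample complexity jointly in $\mu$, $\eps$ and $\eta$, and we do so for $\|\mu\|_k^k$ at every fixed integer $k\ge2$. One unbiased algorithm, which knows nothing about $\mu$, attains it on all inputs. We also show that this is the entire range of orders: for non-integer $\alpha>1$, no estimator of $\|\mu\|_\alpha^\alpha$ is instance-optimal up to a constant factor.
\end{abstract}

\section{Introduction}

The probability that $k$ independent samples from a distribution $\mu$ all coincide is $\|\mu\|_k^k$. The case $k=2$ underlies uniformity testing, and a multiplicative estimate of $\|\mu\|_\alpha^\alpha$ is an additive estimate of the R\'enyi entropy of order $\alpha$. The worst-case cost of this task over a domain of known size is well understood \cite{AOST17,Sko26,Wan26}.

Over an unknown domain the algorithm has to decide by itself when to stop, and its cost is naturally measured on each input separately. (See \cite{NRTT24} for this view of sequential estimation.) Batu and Canonne \cite{BC17} wait for a prescribed number of collisions, which takes $O(1/\eps^2\|\mu\|_2)$ samples for $k=2$. Answering a question of Batu, Adar \cite{Ada26} gave an unbiased estimator of $\|\mu\|_2^2$ with failure probability $\eta$ and expected sample complexity
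\[
O\left(\frac1\eta\left(\frac1{\eps\|\mu\|_2}+\frac{t_\mu}{\eps^2}\right)\right),\qquad t_\mu=\frac{\|\mu\|_3^3}{\|\mu\|_2^4}-1,
\]
together with a matching per-instance lower bound for constant $\eta$. A median of independent runs replaces $1/\eta$ by $L=\ln(1/\eta)$, but gives up unbiasedness.

For a fixed integer $k$, Sk\'orski \cite{Sko26} showed that the plain collision count succeeds with $O(L/\eps^2\|\mu\|_k)$ samples, which is optimal in the worst case. He asked for estimators that are both adaptive and highly confident, and for matching lower bounds.

We find the optimal cost of every instance. Write $F=\|\mu\|_k^k$ and $t=\|\mu\|_{2k-1}^{2k-1}/F^2-1$, and define
\begin{equation}\label{eq:Q}
Q=Q_k(\mu,\eps,\eta)=
\underbrace{\frac{Lt}{\eps^2}+\frac L\eps+\frac{L}{(\eps F)^{1/k}}}_{Q'}
+\underbrace{\frac{\sqrt L}{\eps F^{1/(2k-2)}}+\left(\frac{L}{\eps^2F}\right)^{1/k}}_{Q''}.
\end{equation}
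Throughout, $0<\eps\le1/2$ and $0<\eta\le1/3$. The constants in the next two theorems depend only on $k$.

\begin{theorem}[Short form of Lemma \ref{l:top}]\label{t:upper}
For every integer $k\ge2$ there is an unbiased estimator of $\|\mu\|_k^k$ such that, on every discrete distribution $\mu$:
\begin{itemize}
\item Its output lies in $(1\pm\eps)\|\mu\|_k^k$ with probability at least $1-\eta$.
\item It draws $O(Q)$ samples, both in expectation and with probability at least $1-\eta$.
\end{itemize}
\end{theorem}

\begin{theorem}[Short form of Lemmas \ref{l:lb1} and \ref{l:lb2}]\label{t:lower}
Let $k\ge2$ be an integer. Suppose that an algorithm, biased or not, satisfies the first item above on all inputs. Then on every $\mu$ it draws $\Omega(Q)$ samples with probability at least $1/10$.
\end{theorem}

For the $L_2$-norm, the per-instance complexity is therefore
\[
\Theta\left(\frac{\sqrt L}{\eps\|\mu\|_2}+\frac{L}{\sqrt\eps\,\|\mu\|_2}+\frac L\eps+\frac{L\,t_\mu}{\eps^2}\right).
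\]
Constant $\eta$ gives the bounds of \cite{Ada26}. For small $\eta$, taking a median is suboptimal. For example, let $\mu$ be uniform over $N\ge1/\eps$ elements and let $L=1/\eps$. The optimal cost is $\sqrt N\eps^{-3/2}$, whereas the median of Adar's estimator gives $\sqrt N\eps^{-2}$ and the bound of \cite{Sko26} gives $\sqrt N\eps^{-3}$.

One would like an instance-optimal estimator for every real order. Our last theorem rules this out, whatever the formula for the complexity might be.

\begin{theorem}[Short form of Lemma \ref{l:nonint}]\label{t:nonint}
Let $\alpha>1$ be a non-integer, and fix $\eps$ and $\eta$. For every estimator of $\|\mu\|_\alpha^\alpha$ and every $R$, there is another estimator, also correct on all inputs, whose expected sample complexity on some input is more than $R$ times smaller.
\end{theorem}

Thus, for $\alpha>1$, \emph{an instance-optimal estimator of $\|\mu\|_\alpha^\alpha$ exists if and only if $\alpha$ is an integer}. Theorem \ref{t:nonint} compares estimators of the same accuracy, and we do not know whether it survives a constant-factor slack in $\eps$. Unlike \cite{Sko26}, we do not track the dependence on $k$.

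\section{Preliminaries}

Distributions are over a countably infinite domain, and $F_r(\mu)=\|\mu\|_r^r$. We write $(x)_r=x(x-1)\cdots(x-r+1)$. Until Section \ref{s:nonint}, the letters $c,C$ and the $O(\cdot)$ notation stand for positive constants that depend only on $k$. Note that $Q\ge L\ge1$. Appendix \ref{s:app} lists the standard facts (P1)--(P4) that we use.

\paragraph{Estimators}
An \emph{$(\alpha,\eps,\eta)$-estimator} is a randomized algorithm that, for every $\mu$, halts almost surely and outputs a number in $(1\pm\eps)F_\alpha(\mu)$ with probability at least $1-\eta$. We denote the number of samples it draws by $\cost$. It is \emph{label-invariant} if it only uses the pattern of equalities between its samples.

\paragraph{Batches}
A \emph{batch of rate $n$} consists of $X\sim\Poi(n)$ fresh samples. The numbers $X_i$ of occurrences of the elements $i$ are independent, and $X_i\sim\Poi(\lambda_i)$ for $\lambda_i=n\mu(i)$. If the $j$th sample equals $i$, its \emph{degree} is $D_j=(X_i-1)_{k-1}$. Up to a factor of $(k-1)!$, this is the number of $k$-way collisions that contain it. We use two statistics:
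\[
U=\frac{\sum_i(X_i)_k}{(X)_k}\quad(\text{for }X\ge k),\qquad
W=\min_{z\in\mathbb R}\sum_{j=1}^X(D_j-z)^2=\frac1{2X}\sum_{j,j'}(D_j-D_{j'})^2,
\]
with $W=0$ for an empty batch. To the rate $n$ we attach the quantities
\begin{gather*}
\tau=\eps Fn^k/L,\qquad d_i=\lambda_i^{k-1}-n^{k-1}F,\qquad w_i=\max\{\lambda_i^{k-1},\lambda_i^{k/2}\},\\
V_1=\sum_i\lambda_id_i^2=n^{2k-1}tF^2,\qquad V_2=\sum_iw_i^2.
\end{gather*}
Sums over $i$ range over the support of $\mu$. Bounds on exponential moments extend from finite to infinite sums by Fatou's lemma.

\paragraph{Divergence measures}
We use $\KL{P}{P'}=\sum P\ln(P/P')$ and $\chi^2(P\,\|\,P')=\sum(P-P')^2/P'$.

\section{Non-technical overview}

\paragraph{Upper bound}
As in \cite{Ada26}, we first compute an advice and then count collisions in fresh samples, which makes the output unbiased. Our advice is the sample size itself. A rough estimate of $F$ accounts for every term of $Q$ except $Lt/\eps^2$.

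For that term, \cite{Ada26} bounds $t$ by three different procedures, according to the size of $\|\mu\|_2$. We use a single rule: double the rate until the degrees in a batch are nearly equal, that is, until $W$ is small. Up to scaling, $W$ is the jackknife variance estimate of $U$, and stopping on such estimates is classical in asymptotic statistics \cite{CR65,Sen77,Spr85}. What we need is a finite-sample guarantee that $W$ is very unlikely to be small when $t$ is large. To prove it we clip the degrees, which can only decrease $W$, and replace each square by a tangent line. This leaves a sum of independent Lipschitz functions of Poisson variables.

\paragraph{Lower bound}
Each term of $Q'$ comes from one fixed alternative to $\mu$. We add many light elements, add one spike, or reweight $\mu$ as in the $\Omega(t_\mu/\eps^2)$ bound of \cite{Ada26}. Both terms of $Q''$ come from one random alternative, in which each $\lambda_i$ is raised by about $\sqrt{\lambda_i}$ with a small probability proportional to $w_i$. Random perturbations are standard in this area \cite{Pan08}. The different prices of confidence, $L$ for fixed alternatives and $\sqrt L$ for random ones, also appear in identity testing \cite{DGPP18,Zha26}.

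\paragraph{Non-integer orders}
The integer norms confine $F_\alpha$ to an interval. By moment matching (cf.\ \cite{Val11,WY16,AOST17}) we construct inputs on which a moderate number of samples reveals nothing beyond this interval. An algorithm may then stop early only if it verifies that the interval is short enough. This is a sequential test with an unknown gap, and such tests cannot be optimal for all gaps at once. The latter phenomenon is due to Farrell \cite{Far64}; see also \cite{CL15}. We prove the version that we need.

\section{Technical overview}

Here we state the main lemmas. Their proofs follow in the same order.

\subsection{Elementary tools}

The first lemma translates comparisons between $n$ and $Q$ into the notation of batches. Both the upper and the lower bound use it.

\begin{lemma}\label{l:scales}
Let $K\ge2$ and $n\ge KQ'$.
\begin{enumerate}
\item[(a)] $V_1\le L\tau^2/K$, \ $n^{k-1}F\le\tau/K$, \ and $(KL)^{k-1}\le\tau/K$.
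\item[(b)] $\lambda_i^{k-1}\le2\tau/K$ for every $i$.
\item[(c)] If $n\ge KQ''$, then $V_2\le7L\tau^2/K$.
\item[(d)] If $n\le Q''/(2K)$, then $V_2\ge K^2L\tau^2$.
\end{enumerate}
\end{lemma}

The second is a known concentration property of the Poisson distribution (cf.\ \cite{BL98}).

\begin{lemma}\label{l:lip}
Let $X\sim\Poi(\lambda)$, and let $|g(x+1)-g(x)|\le\ell$ for all integers $x\ge0$. If $|s|\ell\le1$, then $\E[e^{s(g(X)-\E g(X))}]\le e^{\lambda s^2\ell^2}$.
\end{lemma}

\subsection{Reference $\|\mu\|_k^k$-estimators}

\begin{lemma}\label{l:rough}
Procedure \textsf{Rough-Estimate} returns a number $f>0$ after $O(L/f^{1/k})$ samples. Each of the events $f\le F$ and $F/f\le C$ has probability at least $1-\eta/3$. For every $r>0$, $\E[(F/f)^r]$ is bounded in terms of $r$ and $k$.
\end{lemma}

\begin{lemma}\label{l:large}
There are constants $K_0,C_0$ with the following property. If $K\ge K_0$ and $n\ge KQ$, then with probability at least $1-\eta/3$ a batch of rate $n$ satisfies
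\[
X\ge k,\qquad|U-F|\le\eps F,\qquad W\le C_0L\tau^2/K.
\]
\end{lemma}

\subsection{Top-level algorithm}

\begin{lemma}\label{l:top}
Procedure \textsf{Estimate-$L_k$} is a label-invariant $(k,\eps,\eta)$-estimator. Its output lies in $[0,1]$ and has expectation $F$. It satisfies $\E[\cost]=O(Q)$ and $\Pr[\cost>CQ]\le\eta$.
\end{lemma}

\subsection{Finding an advice}

The key statement is a lower-tail bound for $W$. It puts no upper bound on the individual masses of $\mu$.

\begin{lemma}\label{l:key}
Consider a batch of rate $n$. Let $b\ge1$ satisfy $b^{k-1}\ge2n^{k-1}F$, and let $H=\min\{V_1/b^{2k-2},\,b\}$. Then $\Pr[W\le b^{2k-2}H/32]\le2e^{-cH}$.
\end{lemma}

\begin{lemma}\label{l:advice}
The output of \textsf{Find-Advice} is at least $K_0Q$ with probability at least $1-2\eta/3$. The sum of its output and the number of samples it draws is $O(Q)$, both in expectation and with probability at least $1-5\eta/6$.
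\end{lemma}

\subsection{Lower bounds}

\begin{lemma}\label{l:lb1}
Every $(k,\eps,\eta)$-estimator satisfies $\Pr[\cost\ge cQ']\ge1/10$ on every $\mu$.
\end{lemma}

\begin{lemma}\label{l:lb2}
Every $(k,\eps,\eta)$-estimator satisfies $\Pr[\cost\ge cQ'']\ge1/10$ on every $\mu$.
\end{lemma}

For non-integer orders, the competitor wins even if it ignores labels and has a smaller failure probability.

\begin{lemma}\label{l:nonint}
Let $\alpha>1$ be a non-integer, let $\mathcal A$ be an $(\alpha,\eps,1/3)$-estimator, and let $R\ge1$. There are a finitely supported $\mu$ and a label-invariant $(\alpha,\eps,\eta)$-estimator $\mathcal A'$ such that $\E[\cost_{\mathcal A}]>R\cdot\E[\cost_{\mathcal A'}]$ on $\mu$.
\end{lemma}

\section{Elementary tools for the upper bound}

\begin{proof}[Proof of Lemma \ref{l:scales}]
The three inequalities in (a) say that $n$ is at least $K$ times the respective term of $Q'$. If (b) fails for $i$, then (a) gives $d_i>\tau/K$ and $\lambda_i>KL$. Hence $V_1>L\tau^2/K$, contradicting (a).

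Let $q_1,q_2$ be the two terms of $Q''$. Direct substitution gives
\begin{equation}\label{eq:id}
n^{2k-2}F^{2-1/(k-1)}=L\tau^2(q_1/n)^2,\qquad n^kF=L\tau^2(q_2/n)^k.
\end{equation}
For (c), split the elements into three classes.
\begin{itemize}
\item Those with $\lambda_i\le1$ have $w_i^2=\lambda_i^k$, and contribute at most $n^kF$ to $V_2$.
\item Those with $\lambda_i>1$ and $\lambda_i^{k-1}\ge2n^{k-1}F$ have $w_i^2\le4\lambda_id_i^2$, and contribute at most $4V_1$.
\item The rest have $w_i^2=\lambda_i^{k-2}\lambda_i^k\le2n^{k-2}F^{1-1/(k-1)}\lambda_i^k$, and contribute at most $2n^{2k-2}F^{2-1/(k-1)}$.
\end{itemize}
Now (c) follows from (a) and \eqref{eq:id}.

For (d), Jensen's inequality for the variable $\mu(i)^{k-1}$, where $i\sim\mu$, gives $F_{2k-2}(\mu)\ge F^{2-1/(k-1)}$. So $V_2$ is at least each of the two quantities in \eqref{eq:id}. One of $q_1,q_2$ is at least $Kn$, and (d) follows.
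\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lip}]
First replace $X$ by a sum of $r$ independent indicators $I_1,\dots,I_r$ of mean $\lambda/r$. The $j$th increment of the Doob martingale of $g(\sum I_j)$ is $(I_j-\lambda/r)\vartheta_j$, where $\vartheta_j$ is determined by the past and $|\vartheta_j|\le\ell$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the exponential moment is at most $(1+s^2\ell^2\lambda/r)^r$. Under a suitable coupling, $\sum I_j\to X$ in $L^1$ as $r\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\section{Reference $\|\mu\|_k^k$-estimators}

\paragraph{The rough estimator}
Following \cite{BC17}, we read the magnitude of $F$ from waiting times for collisions.

\begin{algo}[\textsf{Rough-Estimate}$(\eta;\mu)$]\leavevmode
\begin{enumerate}
\item For $j=1,\dots,q$, where $q=\lceil6L\rceil$: draw fresh samples until some element has appeared $k$ times, and let $T_j$ be their number.
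\item Return $f=(4\bar T)^{-k}$, where $\bar T$ is the average of the $T_j$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma \ref{l:rough}]
The number of samples is $q\bar T=O(L/f^{1/k})$. Let $n=F^{-1/k}\ge1$, so that $F/f=(4\bar T/n)^k$. A union bound gives $\Pr[T_j\le n/2]\le(n/2)^kF/k!\le1/8$. If $f>F$, then at least half of the $T_j$ are at most $n/2$. This has probability at most $2^q8^{-q/2}\le\eta^2\le\eta/3$.

In a batch of rate $n$ we have $\sum\lambda_i^k=1$. Hence $\lambda_i\le1$ and $\Pr[X_i\ge k]\ge\lambda_i^k/(e\cdot k!)$. So $r$ consecutive batches contain no $k$-way collision with probability at most $e^{-r/(e\cdot k!)}$. By (P1), their total size exceeds $4rn$ with probability at most $e^{-r}$. Thus $T_j/n$ has an exponential tail, and $\E[e^{cT_j/n}]\le2$ for some $c$. This bounds all moments of $\bar T/n$. It also gives $\Pr[\bar T/n>2/c]\le2^qe^{-2q}\le\eta/3$.
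\end{proof}

\paragraph{The unbiased estimator}
The bound on $U$ in Lemma \ref{l:large} is in the spirit of the general inequalities for U-statistics in \cite{GLZ00,Adam06}. We give a direct proof that handles $W$ as well. Define
\[
R(x,\lambda)=(x)_k-\lambda^k-k\lambda^{k-1}(x-\lambda),\qquad
Y(x,\lambda)=x\big((x-1)_{k-1}-\lambda^{k-1}\big)^2.
\]

\begin{lemma}[Technical lemma]\label{l:rem}
Let $X\sim\Poi(\lambda)$, $\xi=\sqrt X-\sqrt\lambda$ and $M=\max\{X,\lambda\}$. Write $R=R(X,\lambda)$ and $Y=Y(X,\lambda)$. Then $\E[R]=0$, and for a constant $C_1$:
\begin{enumerate}
\item[(a)] $|R|\le C_1(1+\xi^2)M^{k-1}$ and $Y\le C_1(1+\xi^2)M^{2k-2}$.
\item[(b)] $\E[(R^2+Y)e^{\xi^2/4}]\le C_1\max\{\lambda^{2k-2},\lambda^k\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:large}]
The constants $C$ below do not depend on $K$ or $K_0$. Let $\sigma=\tau/\sqrt K$ and $B=\sigma^{1/(k-1)}$. For large $K_0$, Lemma \ref{l:scales} gives
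\[
V_1\le L\sigma^2,\quad V_2\le7L\sigma^2,\quad|d_i|\le\sigma,\quad n^{k-1}F\le\sigma,\quad\lambda_i\le B/8,\quad B\ge KL\ge2k.
\]
Write $R_i=R(X_i,\lambda_i)$, $Y_i=Y(X_i,\lambda_i)$ and $\xi_i=\sqrt{X_i}-\sqrt{\lambda_i}$.

\emph{Batch size.} By (P1), $|\sqrt X-\sqrt n|\le2\sqrt L$ except with probability $2e^{-4L}$. Since $n\ge KL$, this implies $n/2+k\le X\le2n$. By Lemma \ref{l:rem}(a), it also implies $F|R(X,n)|\le CL\sigma$.

\emph{Linear terms.} Let $Z$ be one of the three variables $\pm\sum(d_i/\sigma)(X_i-\lambda_i)$ and $\sum(d_i/\sigma)^2(X_i-\lambda_i)$. By Lemma \ref{l:lip}, $\E[e^Z]\le e^{V_1/\sigma^2}\le e^L$. Hence, except with probability $3e^{-4L}$,
\[
\Big|\sum d_i(X_i-\lambda_i)\Big|\le5L\sigma,\qquad\sum X_id_i^2\le6L\sigma^2.
\]

\emph{Largest count.} By (P2) and (P1),
\[
\Pr[X_i>B]\le\E[(X_i)_k\one_{X_i>B}]=\lambda_i^k\Pr[X_i>B-k]\le\lambda_i^k\Pr[X_i>B/2]\le\lambda_i^ke^{-B/8}.
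\]
We have $\sum\lambda_i^k\le V_2\le7B^{2k-1}$. So $\max X_i\le B$ except with probability $7B^{2k-1}e^{-B/8}\le e^{-4L}$.

\emph{Remainders.} Let $s=\pm1/(4C_1\sigma)$ and $s'=1/(4C_1\sigma^2)$. If $X_i\le B$, then $|sR_i|$ and $s'Y_i$ are at most $(1+\xi_i^2)/4$ by Lemma \ref{l:rem}(a). Therefore
\[
e^{sR_i}\one_{X_i\le B}\le1+sR_i+s^2R_i^2e^{(1+\xi_i^2)/4},\qquad
e^{s'Y_i}\one_{X_i\le B}\le1+s'Y_ie^{(1+\xi_i^2)/4}.
\]
These inequalities also hold when $X_i>B$, because their right sides are always positive. By Lemma \ref{l:rem}, each right side has expectation at most $1+Cw_i^2/\sigma^2$. The product of these bounds over $i$ is at most $e^{CV_2/\sigma^2}\le e^{7CL}$. By independence and Markov's inequality, outside an event of probability $3e^{-4L}$, the condition $\max X_i\le B$ implies
\[
\Big|\sum R_i\Big|\le CL\sigma,\qquad\sum Y_i\le CL\sigma^2.
\]

All of the above hold together except with probability $9\eta^4\le\eta/3$. We then use the identity
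\[
(X)_k(U-F)=k\sum d_i(X_i-\lambda_i)+\sum R_i-F\cdot R(X,n).
\]
It gives $|U-F|\le CL\sigma/n^k=C\eps F/\sqrt K$, which is at most $\eps F$ for large $K_0$. Choosing $z=n^{k-1}F$ in the definition of $W$ gives $W\le2\sum X_id_i^2+2\sum Y_i\le C_0L\sigma^2$.
\end{proof}

\subsection{Deferred proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{l:rem}]
The equality $\E[R]=0$ follows from (P2). For (a), we use
\[
0\le X^k-(X)_k\le\tbinom k2X^{k-1},\qquad|X-\lambda|\le2\sqrt M\,|\xi|.
\]
Taylor's theorem gives $|R|\le\binom k2\big(M^{k-1}+M^{k-2}(X-\lambda)^2\big)$, which proves the first bound. If $X=0$, then $Y=0$. Otherwise $M\ge1$ and $(X-1)_{k-1}=(X)_k/X$, so
\[
|(X-1)_{k-1}-\lambda^{k-1}|\le CM^{k-2}(1+|X-\lambda|)\le CM^{k-3/2}(1+|\xi|).
\]
This proves the second bound.

For (b), suppose first that $\lambda\ge1$. Then $M\le\lambda(1+|\xi|)^2$, so $R^2+Y\le C\lambda^{2k-2}(1+|\xi|)^{4k}$, and (P1) gives the claim. If $\lambda<1$, then $\xi^2\le X+1$ and $R^2+Y\le C\big((X)_k^2+\lambda^k(1+X)^2\big)$. By (P2), $\E[(X)_k^2e^X]=\lambda^k\E[(X+k)_ke^{X+k}]\le C\lambda^k$. Also $\E[(1+X)^2e^X]\le C$, and the claim follows.
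\end{proof}

\section{Top-level algorithm}

\begin{algo}[\textsf{Estimate-$L_k$}$(\eta;\mu,\eps)$]\leavevmode
\begin{enumerate}
\item Let $n\gets\textsf{Find-Advice}(\eta;\mu,\eps)$, and draw $X\sim\Poi(n)$.
\item Draw $\max\{X,k\}$ fresh samples.
\item Return the fraction of $k$-subsets of these samples whose members are all equal.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma \ref{l:top}]
Given $X$, each $k$-subset is a collision with probability $F$, so the output is unbiased. When $X\ge k$, the output is the statistic $U$ of a batch of rate $n$. By Lemmas \ref{l:advice} and \ref{l:large}, it is accurate except with probability $2\eta/3+\eta/3$.

Step 2 costs at most $n+k$ samples in expectation, so $\E[\cost]=O(Q)$ by Lemma \ref{l:advice}. If $n\le CQ$ with $C\ge3$, then (P1) gives $\Pr[X>4CQ]\le e^{-CQ}\le\eta/6$. Together with Lemma \ref{l:advice}, this proves the tail bound on $\cost$. All the procedures use only equalities between samples.
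\end{proof}

\section{Finding an advice}

\subsection{The lower tail of $W$}

\begin{proof}[Proof of Lemma \ref{l:key}]
\emph{Clipping.} Let $m=\lceil2b\rceil+k\le(k+3)b$. For integers $x\ge0$, let
\[
y(x)=\frac{\min\{(x)_{k-1},(m)_{k-1}\}}{m^{k-1}}\in[0,1],
\]
and put $y(-1)=0$. Clipping does not increase pairwise differences, so
\begin{equation}\label{eq:clip}
W\ge m^{2k-2}\min_{0\le z\le1}\sum_iX_i\big(y(X_i-1)-z\big)^2.
\end{equation}
Let $\phi(\lambda)=\E[y(\Poi(\lambda))]$, and define
\[
a_i=\phi(\lambda_i)-\sum_j\mu(j)\phi(\lambda_j),\qquad A=\sum_i\lambda_ia_i^2=n\Var_{i\sim\mu}[\phi(\lambda_i)].
\]
Note that $|a_i|\le1$ and $\sum\lambda_ia_i=0$.

\emph{A lower bound on $A$.} We have $y(x+1)-y(x)=(k-1)m^{1-k}(x)_{k-2}\one_{x<m}$. The derivative $\phi'(\lambda)$ is the mean of this increment under $\Poi(\lambda)$. By (P2),
\[
\phi'(\lambda)=(k-1)m^{1-k}\lambda^{k-2}\Pr[\Poi(\lambda)<m-k+2].
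\]
For $\lambda\le b$, the probability is at least $1/2$ by Markov's inequality. Let $\psi(\lambda)=\min\{\lambda,b\}^{k-1}$. It follows that $|\phi(\lambda)-\phi(\lambda')|\ge|\psi(\lambda)-\psi(\lambda')|/(2m^{k-1})$ for all $\lambda,\lambda'$. Hence $A\ge n\Var_{i\sim\mu}[\psi(\lambda_i)]/(4m^{2k-2})$.

If all $\lambda_i\le b$, then $n\Var[\psi(\lambda_i)]=V_1$. Otherwise, pick an element with $\lambda_i>b$. The mean of $\psi$ is at most $n^{k-1}F\le b^{k-1}/2$, so this element alone contributes at least $b\cdot b^{2k-2}/4$ to $n\Var[\psi(\lambda_i)]$. In both cases,
\begin{equation}\label{eq:A}
A\ge\frac{b^{2k-2}H}{16\,m^{2k-2}}\ge cH.
\end{equation}

\emph{Tangent lines.} Let $h(x)=x\,y(x-1)$, and define
\[
g_{i,z}(x)=2a_i\big(h(x)-zx\big)-a_i^2x,\qquad G_z=\sum_ig_{i,z}(X_i).
\]
Since $v^2\ge2a_iv-a_i^2$ for all $v$, the sum in \eqref{eq:clip} is at least $G_z$. As $G_z$ is affine in $z$, we get $W\ge m^{2k-2}\min\{G_0,G_1\}$. By (P2) and $\sum\lambda_ia_i=0$,
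\[
\E[G_z]=2\sum_i\lambda_ia_i\big(\phi(\lambda_i)-z\big)-A=A.
\]

\emph{Concentration.} The increment $h(x+1)-h(x)=y(x)+x\big(y(x)-y(x-1)\big)$ equals $k\,y(x)$ for $x\le m$ and $y(x)$ for $x>m$. So for $z\in\{0,1\}$, the increments of $g_{i,z}$ are at most $3k|a_i|$ in absolute value. Lemma \ref{l:lip} and independence give $\E[e^{-s(G_z-A)}]\le e^{9k^2s^2A}$ for $s=1/(36k^2)$. Therefore
\[
\Pr[G_z\le A/2]\le e^{-sA/2+9k^2s^2A}=e^{-A/(144k^2)}.
\]
If both $G_0$ and $G_1$ exceed $A/2$, then $W>m^{2k-2}A/2$. The lemma follows from \eqref{eq:A}.
\end{proof}

\subsection{The doubling procedure}

Let $Q[f]$ denote the value of \eqref{eq:Q} with $F$ replaced by $f$ and $t$ replaced by $0$. Thus $Q=Q[F]+Lt/\eps^2$. Let $K_1\ge32$ be a sufficiently large constant.

\begin{algo}[\textsf{Find-Advice}$(\eta;\mu,\eps)$]\leavevmode
\begin{enumerate}
\item Let $f\gets\textsf{Rough-Estimate}(\eta;\mu)$.
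\item For $r=0,1,2,\dots$:
\begin{enumerate}
\item Draw a batch of rate $n_r=2^rK_1Q[f]$ and compute $W$.
\item If $W\le\eps^2f^2n_r^{2k}/L$, return $2K_0K_1n_r$.
\end{enumerate}
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma \ref{l:advice}]
We condition on $f$. In every round the threshold equals $(f/F)^2L\tau^2$, where $\tau$ refers to the rate of that round.

\emph{The advice is large enough.} Assume that $f\le F$, which fails with probability at most $\eta/3$. Call round $r$ \emph{early} if $n_r\le Lt/(K_1\eps^2)$. A round that is not early has $n_r\ge\max\{Q[F],Lt/(K_1\eps^2)\}\ge Q/(2K_1)$, so stopping in it gives an output of at least $K_0Q$.

Suppose that the early rounds are $0,\dots,r_0$. In an early round $r$, let $b=\tau^{1/(k-1)}$. The terms $L/\eps$ and $L/(\eps f)^{1/k}$ of $Q[f]$ give $b^{k-1}\ge2n_r^{k-1}F$ and $b\ge2^rK_1L$, respectively. Moreover,
\[
\frac{V_1}{b^{2k-2}}=\frac{L^2t}{\eps^2n_r}\ge2^{r_0-r}K_1L.
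\]
So Lemma \ref{l:key} applies with $H\ge2^{\min\{r,r_0-r\}}K_1L$, and the threshold is at most $L\tau^2\le b^{2k-2}H/32$. The probability of stopping in some early round is therefore at most $4\sum_{j\ge0}e^{-c2^jK_1L}$. This is at most $\eta/3$ for large $K_1$.

\emph{Complexity.} Now let $f$ be arbitrary, and let $\rho=\max\{1,F/f\}^2$, so that $Q[f]\le\rho Q$. Let $K_2=\max\{K_0,K_1,C_0\}$, and let $r_1$ be the first index with $n_{r_1}\ge K_2\rho Q$. Then $n_{r_1}\le2K_2\rho Q$.

Apply Lemma \ref{l:large} with $K=K_2\rho$. Every round $r\ge r_1$ has $W\le L\tau^2/\rho$, and therefore stops, with probability at least $1-\eta/3\ge8/9$. The rounds are independent, so the expected total rate of the executed rounds is at most
\[
2n_{r_1}+\sum_{j\ge1}(2/9)^jn_{r_1}=O(\rho Q).
\]
This bounds the expected cost of step 2 and, up to a constant, the expected output. Step 1 costs $O(L/f^{1/k})=O(\rho Q)$, and $\E[\rho]=O(1)$ by Lemma \ref{l:rough}.

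For the high-probability bound we exclude three events. First, $\rho=O(1)$ except with probability $\eta/3$. Second, the loop ends by round $r_1$ except with probability $\eta/3$. Third, by (P1), the batches $0,\dots,r_1$ contain at most $8n_{r_1}$ samples except with probability $e^{-2n_{r_1}}\le\eta/6$.
\end{proof}

\section{Tools for the lower bound}

Call $\nu$ \emph{far} if $F_k(\nu)/F$ or $F/F_k(\nu)$ exceeds $1+4\eps$. Since $\frac{1+\eps}{1-\eps}\le1+4\eps$, on a far input a $(k,\eps,\eta)$-estimator outputs a number in $(1\pm\eps)F$ with probability at most $\eta$.

\begin{lemma}\label{l:test}
If an event $\mathcal E$ has $P(\mathcal E)\ge1/2$ and $P'(\mathcal E)\le1.2\eta$, then $\KL P{P'}\ge L/60$.
\end{lemma}
\begin{proof}
Let $p=1.2e^{-L}\le0.4$. By data processing, the divergence is at least $-\frac12\ln(4p(1-p))$. At $L=\ln3$ this equals $\frac12\ln\frac{25}{24}>\frac{\ln3}{60}$. Its derivative in $L$ is $\frac12\big(1-\frac p{1-p}\big)\ge\frac16$.
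\end{proof}

\begin{lemma}\label{l:onekl}
Let $\lambda>0$ and $0\le\pi\le\frac12\min\{1,\sqrt\lambda\}$. Let $P=\Poi(\lambda)$, and let $P_\zeta=\Poi(\lambda+(\zeta-\pi)\sqrt\lambda)$ for $\zeta\in\{0,1\}$. Then $P'=(1-\pi)P_0+\pi P_1$ satisfies $\KL P{P'}\le36\pi^2$.
\end{lemma}
\begin{proof}
We have $P'\ge P_0/2$ and $P-P'=(P-P_0)-\pi(P_1-P_0)$. The mean of $P_0$ is at least $\lambda/2$. By (P3),
\begin{align*}
\KL P{P'}\le2\sum\frac{(P-P')^2}{P_0}
&\le4\chi^2(P\,\|\,P_0)+4\pi^2\chi^2(P_1\,\|\,P_0)\\
&\le4(e^{2\pi^2}-1)+4\pi^2(e^2-1)\le36\pi^2.\qedhere
\end{align*}
\end{proof}

\section{An $\Omega(Q')$ lower-bound}

\begin{proof}[Proof of Lemma \ref{l:lb1}]
Suppose that $\nu$ is far and $\KL\mu\nu\le\kappa$, and let $q=\lfloor L/(61\kappa)\rfloor$. Consider the event that $\cost\le q$ and the output lies in $(1\pm\eps)F$. It has probability at most $\eta$ under $\nu$. If $\Pr[\cost>q]<1/10$ under $\mu$, then it has probability at least $1/2$ under $\mu$. Lemma \ref{l:test} would give $q\kappa\ge L/60$, a contradiction.

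It thus suffices to find far distributions with $\kappa=O(\eps)$, with $\kappa=O((\eps F)^{1/k})$ and, if $t>0$, with $\kappa=O(\eps^2/t)$.

\emph{Light elements.} Let $\nu$ be the mixture of $\mu$, with weight $e^{-5\eps}$, and a uniform distribution over $N$ elements. Then $\KL\mu\nu\le5\eps$. Also $\|\nu\|_k\le e^{-5\eps}\|\mu\|_k+N^{1/k-1}$, so $\nu$ is far for large $N$.

\emph{A spike.} Let $\gamma=(11\eps F)^{1/k}$. If $\gamma>\eps/k$, the first construction already has $\kappa\le5k\gamma$. Otherwise, add $\gamma$ to the mass of one element and divide all masses by $1+\gamma$. The resulting $\nu$ has $\KL\mu\nu\le\gamma$ and
\[
F_k(\nu)\ge\frac{F+\gamma^k}{(1+\gamma)^k}\ge\frac{1+11\eps}{1+2\eps}F>(1+4\eps)F.
\]

\emph{Reweighting.} If $t<6\eps$, the first construction has $\kappa\le30\eps^2/t$. Otherwise let $z_i=\mu(i)^{k-1}/F-1\ge-1$, which has mean $0$ and variance $t$ under $\mu$. Let $s=3\eps/t\le1/2$ and $\nu(i)=\mu(i)(1+sz_i)$. By convexity,
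\[
F_k(\nu)\ge F+ks\sum\mu(i)^kz_i=(1+kst)F\ge(1+6\eps)F.
\]
Since $\ln(1+x)\ge x-x^2$ for $x\ge-1/2$, we have $\KL\mu\nu\le s^2t=9\eps^2/t$.
\end{proof}

\section{An $\Omega(Q'')$ lower-bound}

\begin{proof}[Proof of Lemma \ref{l:lb2}]
Let $\Lambda=14\cdot4^k$ and $K=50\Lambda$, and let $n=Q''/(2K)$. If $n<KQ'$, the claim follows from Lemma \ref{l:lb1}. So assume that $n\ge KQ'$. Parts (a), (b) and (d) of Lemma \ref{l:scales} then apply. In particular, $\tau\ge1$ and $w_i\le\tau$.

\emph{The construction.} Let
\[
\beta=\frac{\Lambda L\tau}{V_2}\le\frac{\Lambda}{K^2\tau}\le\frac1{2\tau},\qquad\pi_i=\beta w_i.
\]
Then $\pi_i\le1/2$. If $\lambda_i\le1$, then also $\pi_i=\beta\lambda_i^{k/2}\le\sqrt{\lambda_i}/2$. Draw independent indicators $\zeta_i$ with means $\pi_i$, and set
\[
u_i=(\zeta_i-\pi_i)\sqrt{\lambda_i},\qquad u=\sum_iu_i,\qquad\nu(i)=\frac{\lambda_i+u_i}{n+u}.
\]
We have $\lambda_i+u_i\ge\lambda_i/2$ and $\sum\pi_i<\infty$, so $\nu$ is almost surely a well-defined distribution.

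\emph{The distribution $\nu$ is usually far.} We claim that, except with probability $4e^{-4L}\le0.2\eta$,
\begin{equation}\label{eq:good}
u^2\le2Ln,\qquad\sum d_iu_i\ge-L\tau,\qquad\sum\zeta_iw_i\ge\Lambda L\tau/2.
\end{equation}
The first two bounds follow from Hoeffding's inequality in (P4), as the squared ranges of the summands add up to $n$ and to $V_1\le L\tau^2/2$, respectively. The third sum has mean $\Lambda L\tau$ and summands in $[0,\tau]$, so its bound fails with probability at most $e^{-\Lambda L/8}$.

For every $i$,
\[
(\lambda_i+u_i)^k\ge\lambda_i^k+k\lambda_i^{k-1}u_i+2^{-k}\zeta_iw_i.
\]
For $\zeta_i=0$ this is convexity. For $\zeta_i=1$ we have $u_i\ge\sqrt{\lambda_i}/2$, and the remaining binomial terms add up to at least $\max\{\lambda_i^{k-2}u_i^2,u_i^k\}\ge2^{-k}w_i$.

Assume \eqref{eq:good}. Since $n\ge2L$, we have $|u|\le n$, and so $(n+u)^k\le n^k+kn^{k-1}u+2^kn^{k-2}u^2$. Using $n^{k-1}F\le\tau/2$,
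\begin{align*}
\sum_i(\lambda_i+u_i)^k-F(n+u)^k
&\ge k\sum d_iu_i+2^{-k}\sum\zeta_iw_i-2^kFn^{k-2}u^2\\
&\ge(-k+7\cdot2^k-2^k)L\tau\ \ge\ 5\eps F(2n)^k.
\end{align*}
Dividing by $(n+u)^k\le(2n)^k$ gives $F_k(\nu)\ge(1+5\eps)F$.

\emph{Indistinguishability.} Let $P$ be the law of independent counts $\Poi(\lambda_i)$. Let $P'$ be the law of the counts $\Poi(\lambda_i+u_i)$, averaged over the $\zeta_i$. Both are product measures, so Lemma \ref{l:onekl} gives
\[
\KL P{P'}\le36\beta^2V_2=\frac{36\Lambda^2L^2\tau^2}{V_2}\le\frac{36\Lambda^2L}{K^2}<\frac L{60}.
\]
List the counted elements in uniformly random order and feed them to the estimator. Under $P$ this list is a batch from $\mu$. Under $P'$, given the $\zeta_i$, it is a batch from $\nu$. Let $\mathcal E$ be the event that the list suffices for the estimator to halt and that its output lies in $(1\pm\eps)F$. Then $P'(\mathcal E)\le1.2\eta$.

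As $n\ge K$, (P1) gives $\Pr[\Poi(n)<n/2]\le1/15$. If $\Pr[\cost>n/2]<1/10$ on $\mu$, then $P(\mathcal E)\ge\frac23-\frac1{10}-\frac1{15}=\frac12$. This contradicts Lemma \ref{l:test}.
\end{proof}

\section{Non-integer orders}\label{s:nonint}

Fix a non-integer $\alpha>1$. Let $k=\lceil\alpha\rceil$ and $\theta=k-\alpha\in(0,1)$, and define $\Gamma>1$ by $\Gamma^\theta=\frac{1+\eps}{1-\eps}$. By H\"older's inequality, every distribution satisfies
\begin{equation}\label{eq:holder}
F_k^{1+\theta}F_{k+1}^{-\theta}\le F_\alpha\le F_k^{1-\theta}F_{k-1}^\theta.
\end{equation}
The ratio of the two ends is $\gamma(\mu)^\theta$, where $\gamma(\mu)=F_{k-1}F_{k+1}/F_k^2$. So the integer norms suffice for estimating $F_\alpha$ when $\gamma(\mu)<\Gamma$.

\subsection{An estimator tuned to one input}

\begin{lemma}\label{l:tuned}
Let $0<\Delta\le1$ and $\delta=\theta\Delta/16$, and suppose that $\gamma(\mu)\le\Gamma e^{-\Delta}$. There is a label-invariant $(\alpha,\eps,\eta)$-estimator whose expected cost on $\mu$ is at most $C\sum_{r=2}^{k+1}Q_r(\mu,\delta,1/3)$. Here $C$ depends only on $\alpha$ and $\eta$.
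\end{lemma}
\begin{proof}
We first build a fallback estimator with failure probability $\eta/2$ and finite expected cost. Run \textsf{Rough-Estimate}, so that $f^{1/k}\le\|\mu\|_k\le\|\mu\|_\alpha$ except with probability $\eta/3$. The empirical distribution $\hat\mu$ of $m$ further samples satisfies $\E\|\hat\mu-\mu\|_2^2\le1/m$ and $\|\hat\mu-\mu\|_\alpha\le2\|\hat\mu-\mu\|_2^{1-1/\alpha}$. For a suitable $m$, polynomial in $1/f$, we get $\|\hat\mu-\mu\|_\alpha\le\eps f^{1/k}/(2\alpha)$ except with probability $\eta/6$. Then $F_\alpha(\hat\mu)$ is accurate. This holds for every input, and the expected cost is finite by Lemma \ref{l:rough}.

The tuned estimator makes attempts $a=1,\dots,a_0$. Attempt $a$ calls the estimator of Lemma \ref{l:top}, with accuracy $\delta$ and failure probability $2^{-a}\eta/6$, to obtain each of $\hat F_{k-1},\hat F_k,\hat F_{k+1}$. (We use $\hat F_1=1$.) If all three are positive, it computes
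\[
\ell=e^{-6\delta}\hat F_k^{1+\theta}\hat F_{k+1}^{-\theta},\qquad u=e^{2\delta}\hat F_k^{1-\theta}\hat F_{k-1}^\theta,
\]
and it returns $(1+\eps)\ell$ if $u\le\Gamma^\theta\ell$. If no attempt returns, we run the fallback.

On any input, accurate estimates are within a factor of $e^{2\delta}$ of the truth. Then $\ell\le F_\alpha\le u$ by \eqref{eq:holder}, and a returned value lies in $(1\pm\eps)F_\alpha$. So the total failure probability is at most $\sum_a2^{-a}\eta/2+\eta/2\le\eta$.

On $\mu$, accurate estimates give $u/\ell\le e^{16\delta}\gamma(\mu)^\theta\le\Gamma^\theta$. Each attempt therefore returns with probability at least $1/2$. The expected cost of attempt $a$ is $O(a+L)\sum_rQ_r(\mu,\delta,1/3)$. It remains to choose $a_0$ so large that $2^{-a_0}$ times the expected cost of the fallback on $\mu$ is at most $1$.
\end{proof}

\subsection{The hard inputs}

For a finitely supported signed measure $G$ on $(0,\infty)$, let $M_r(G)=\int x^r\,dG$.

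\begin{lemma}[Technical lemma]\label{l:mom}
Let $g_0,\dots,g_J\ge1$, let $g_*=g_0$, and let $0<\kappa<1$. There are finitely supported non-negative measures $G_j$ on $(0,\infty)$, for $j\in\{0,\dots,J,*\}$, such that:
\begin{enumerate}
\item[(a)] They all have the same $M_1,\dots,M_k$, and $M_{k-1},M_k\in1\pm\kappa$.
\item[(b)] $M_{k+1}(G_j)=g_j+\kappa'$ for a common $\kappa'\in[0,\kappa]$.
\item[(c)] $M_\alpha(G_0)\in1\pm\kappa$ and $M_\alpha(G_*)\in g_0^{-\theta}\pm\kappa$.
\end{enumerate}
\end{lemma}

We turn these measures into random inputs. Fix an integer $Z$ larger than all their total masses. Draw $x_1,\dots,x_{ZN}$ independently from $G_j/Z$, with the remaining probability placed at $0$, and let $\mu(i)=x_i/\sum_lx_l$. (If all $x_i$ vanish, let $\mu$ be a point mass.) We write $\Pr_j$ for probabilities over this input and a run on it.

All $o(1)$ terms refer to $N\to\infty$ with everything else fixed. By the law of large numbers, for every fixed $r>0$, with probability $1-o(1)$,
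\begin{equation}\label{eq:lln}
F_r(\mu)=(1+o(1))\,M_r(G_j)\,M_1^{-r}N^{1-r}.
\end{equation}
For $T>0$, let $n(T)=M_1T^{1/(k+1)}N^{k/(k+1)}$.

\begin{lemma}[Technical lemma]\label{l:cmp}
Fix $T>0$ and $j\in\{1,\dots,J,*\}$, and let $\beta=\exp(T(g_j-g_0)^2)$. If an event $\mathcal E$ is determined by the first $n(T)/2$ samples and the coins of the algorithm, then
\[
|\Pr\nolimits_j[\mathcal E]-\Pr\nolimits_0[\mathcal E]|\le\sqrt{\beta-1}+o(1),\qquad
\Pr\nolimits_j[\mathcal E]^2\le\beta\Pr\nolimits_0[\mathcal E]+o(1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l:nonint}]
Suppose that the lemma fails for $\mathcal A$ and $R$, and write $\cost=\cost_{\mathcal A}$. We will find many disjoint time intervals, in each of which $\mathcal A$ stops with a fixed positive probability under $\Pr_0$.

\emph{Parameters.} Let $B$ be a constant, specified below, that depends only on $R$, $\alpha$ and $\eta$. Choose $0<\rho<1$ and an integer $J$ with
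\[
e^{16\Gamma^2B\rho^2}\le1+\tfrac1{400},\qquad J-1>25e^{16\Gamma^2B}.
\]
For $1\le j\le J$, let
\[
\Delta_j=\rho^{j-1}\min\{1,\tfrac12\ln\Gamma\},\qquad g_j=\Gamma e^{-2\Delta_j},\qquad T_j=B/\Delta_j^2.
\]
Let $g_0=\Gamma e^{\Delta_J}$, so that $|g_j-g_0|\le4\Gamma\Delta_j$. Apply Lemma \ref{l:mom} with $\kappa$ so small that
\begin{equation}\label{eq:gaps}
\frac{M_\alpha(G_0)}{M_\alpha(G_*)}>\Gamma^\theta,\qquad
\frac{M_{k-1}M_{k+1}(G_j)}{M_k^2}<\Gamma e^{-\Delta_j}\quad(1\le j\le J).
\end{equation}
Let $q_j=n(T_j)/2$, so that $q_1<\dots<q_J$.

\emph{Under $\Pr_j$, the algorithm usually stops by time $q_j$.} Let $1\le j\le J$. By \eqref{eq:lln} and \eqref{eq:gaps}, with probability $1-o(1)$ Lemma \ref{l:tuned} applies to $\mu$ with $\Delta=\Delta_j$. We evaluate its bound using \eqref{eq:lln}. The parameter $t$ of each order $r$ stays bounded as $N\to\infty$. The quantities $F_r^{-1/(2r-2)}$ and $F_r^{-1/r}$ grow like $\sqrt N$ and $N^{1-1/r}$. So all terms are $o(n(1))$, except for the two that contain $F_{k+1}^{-1/(k+1)}$. Since $M_{k+1}(G_j)\ge1$, this factor is at most $(1+o(1))n(1)$.

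For large $N$, the tuned estimator therefore costs at most $C'\Delta_j^{-2/(k+1)}n(1)=C'n(\Delta_j^{-2})$, where $C'$ depends only on $\alpha$ and $\eta$. Set $B=(40RC')^{k+1}$. By our assumption, the expected cost of $\mathcal A$ on such a $\mu$ is at most $RC'n(\Delta_j^{-2})=q_j/20$. Hence
\begin{equation}\label{eq:fast}
\Pr\nolimits_j[\cost>q_j]\le\tfrac1{20}+o(1).
\end{equation}

\emph{Under $\Pr_0$, it often continues past $q_J$.} By \eqref{eq:lln} and \eqref{eq:gaps}, there is a threshold $z_N$ such that, with probability $1-o(1)$, all accurate outputs are above $z_N$ under $\Pr_0$ and below $z_N$ under $\Pr_*$. So under $\Pr_0$ the output is at most $z_N$ with probability at most $1/3+o(1)$. The event that $\cost\le q_J$ and the output exceeds $z_N$ has probability at most $1/3+o(1)$ under $\Pr_*$. The same then holds under $\Pr_0$, by Lemma \ref{l:cmp} with $\beta=1$. Thus
\begin{equation}\label{eq:slow}
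\Pr\nolimits_0[\cost\le q_J]\le\tfrac23+o(1).
\end{equation}

\emph{The contradiction.} Let $2\le j\le J$. We have $T_{j-1}(g_j-g_0)^2\le16\Gamma^2B\rho^2$. So Lemma \ref{l:cmp} and \eqref{eq:slow} give $\Pr_j[\cost\le q_{j-1}]\le\frac23+\frac1{20}+o(1)$. Together with \eqref{eq:fast}, this yields $\Pr_j[q_{j-1}<\cost\le q_j]\ge1/5$ for large $N$. The second inequality of Lemma \ref{l:cmp}, with $T=T_j$, now gives
\[
\Pr\nolimits_0[q_{j-1}<\cost\le q_j]\ge\tfrac1{25}e^{-16\Gamma^2B}-o(1).
\]
These $J-1$ events are disjoint, and for large $N$ their probabilities add up to more than $1$.
\end{proof}

\subsection{Deferred proofs of technical lemmas}

\begin{proof}[Proof of Lemma \ref{l:mom}]
Define the \emph{size} of a signed measure $G$ as $\int(x^{k-1}+x^{k+1})\,d|G|$. It bounds $|M_r(G)|$ for all $r\in[k-1,k+1]$. Write $[x]$ for a unit mass at $x$, and start from
\[
G_j=[1]+(g_j-1)h^{k+1}[1/h]\quad(0\le j\le J),\qquad
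G_*=g_0^{-k}[g_0]+(1-1/g_0)h^{1-k}[h].
\]
As $h\to0$, the vector $(M_{k-1},M_\alpha,M_k,M_{k+1})$ tends to $(1,1,1,g_j)$ for $G_j$ and to $(1,g_0^{-\theta},1,g_0)$ for $G_*$.

We correct each measure twice, using the invertibility of Vandermonde matrices. First, if $k\ge3$, we add a signed measure on $\{h',2h',\dots,(k-2)h'\}$ that makes $M_1,\dots,M_{k-2}$ vanish. For fixed $h$ and $h'\to0$, its weights are $O(h'^{\,2-k})$ and its size is $O(h')$. We choose $h'$ so that the size is at most $h$. Second, we add a signed measure on $\{1,\dots,k+1\}$ that preserves $M_1,\dots,M_{k-2}$ and makes $(M_{k-1},M_k,M_{k+1})$ exactly $(1,1,g_j)$. Its size tends to $0$ with $h$.

The negative parts of the corrected measures come only from the corrections, so their sizes tend to $0$ as well. Add the sum of all $J+2$ negative parts to every measure. The results are non-negative, and they satisfy (a)--(c) for small $h$.
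\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cmp}]
Let $s=(T/N)^{1/(k+1)}$, and draw counts $\Poi(sx_i)$. Given the $x_i$, the counted elements in random order form a batch from $\mu$. With probability $1-o(1)$, its rate is $(1+o(1))n(T)$ and its size is at least $n(T)/2$. So, up to an error of $o(1)$, the event $\mathcal E$ can be decided from the counts and independent coins. By Cauchy--Schwarz, it suffices to show that the laws $P_j,P_0$ of the count vector satisfy $1+\chi^2(P_j\,\|\,P_0)\le\beta+o(1)$.

The $ZN$ counts are independent, and each has the law
\[
p_j(r)=\one_{r=0}+\frac1Z\int\left(e^{-sx}\frac{(sx)^r}{r!}-\one_{r=0}\right)dG_j(x).
\]
We bound the terms $(p_j(r)-p_0(r))^2/p_0(r)$ as $s\to0$, with constants that may depend on the measures.
\begin{itemize}
\item For $r\le k$, expand in powers of $s$. Since $M_1,\dots,M_k$ agree, $p_j(r)-p_0(r)=O(s^{k+1})$, while $p_0(r)=\Theta(s^r)$. These terms are $O(s^{k+2})$.
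\item For $r=k+1$, the term is $\dfrac{s^{k+1}(g_j-g_0)^2}{Z\,(k+1)!\,M_{k+1}(G_0)}+O(s^{k+2})$, and $M_{k+1}(G_0)\ge1$.
\item For $r\ge k+2$, the term is at most $p_0(r)+p_j(r)^2/p_0(r)$. There are constants $a,a',a''>0$ with $p_0(r)\ge a(a's)^r/r!$ and $p_0(r),p_j(r)\le(a''s)^r/r!$. So these terms add up to $O(s^{k+2})$.
\end{itemize}
Since $Ns^{k+1}=T$, we conclude that
\[
1+\chi^2(P_j\,\|\,P_0)=\big(1+\chi^2(p_j\,\|\,p_0)\big)^{ZN}\le\exp\big(T(g_j-g_0)^2+O(s)\big).\qedhere
\]
\end{proof}

\appendix
\section{Standard facts and large-deviation bounds}\label{s:app}

Let $X\sim\Poi(\lambda)$.
\begin{itemize}
\item[(P1)] For $x\ge0$, each of the events $\sqrt X\ge\sqrt\lambda+x$ and $\sqrt X\le\sqrt\lambda-x$ has probability at most $e^{-x^2}$. This follows from Chernoff's bound and $a\ln(a/\lambda)-a+\lambda\ge(\sqrt a-\sqrt\lambda)^2$. In particular, $\Pr[X\ge4\lambda']\le e^{-\lambda'}$ for $\lambda'\ge\lambda$.
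\item[(P2)] $\E[(X)_r\,g(X)]=\lambda^r\E[g(X+r)]$.
\item[(P3)] $\KL P{P'}\le\chi^2(P\,\|\,P')$, and $\chi^2(\Poi(a)\,\|\,\Poi(b))=e^{(a-b)^2/b}-1$.
\item[(P4)] Let $\Sigma$ be a sum of independent variables. If their ranges have lengths $\ell_i$, then each of the events $\pm(\Sigma-\E\Sigma)\ge x$, for $x>0$, has probability at most $\exp(-2x^2/\sum\ell_i^2)$ (Hoeffding). If they lie in $[0,\ell]$, then $\Pr[\Sigma\le\E\Sigma/2]\le\exp(-\E\Sigma/(8\ell))$ (Chernoff).
\end{itemize}

\end{document}
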